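\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{fact}[theorem]{Fact}

\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\RO}{RO}
\DeclareMathOperator{\suc}{succ}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\fin}{\mathrm{fin}}
\newcommand{\Elim}{E\text{-}\!\lim\nolimits}

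\title{Ultrafilters of small tightness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the tightness of a point of $\omega^*$ can be smaller than its character, answering a question of Hart and van Mill. Every model in which the Continuum Hypothesis fails has a $\sigma$-centered extension, with the same continuum, containing a selective ultrafilter $p$ of character $\cc$ such that every set accumulating at $p$ contains an $\omega_1$-sequence converging to $p$. We also obtain an optimal result for $P$-points: the tightness and the character of a $P$-point have uncountable cofinality, and in a single model with large continuum every pair $\tau\leq\lambda\leq\cc$ of such cardinals is realized. The main tool is a forcing which embeds a given $P$-space into $\omega^*$ as a set of selective ultrafilters with explicit bases. As a further application we obtain a tie-point whose $\delta$-type is below its character, answering a question of Dow and Shelah.
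\end{abstract}
\maketitle

\section{Introduction}

A non-principal ultrafilter $p$ on $\omega$ is both a family of sets and a point of the compact space $\omega^*=\beta\omega\setminus\omega$, and the local cardinal functions of topology measure its combinatorial complexity. The \emph{character} $\chi(p)$ is the least size of a base for $p$. The \emph{$\pi$-character} $\pi\chi(p)$ is the least size of a $\pi$-base, that is, of a family of infinite sets such that every member of $p$ almost contains one of them. This paper concerns the \emph{tightness} $t(p)=t(p,\omega^*)$, the least infinite cardinal $\tau$ such that every $\cA\subseteq\omega^*$ with $p\in\overline{\cA}$ has a subset $\cB$ of size at most $\tau$ with $p\in\overline{\cB}$. In combinatorial terms, $t(p)\leq\tau$ says that whenever $p$ is covered by a family of non-principal ultrafilters, it is covered by at most $\tau$ of them.

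For every $p$ we have $\aleph_1\leq t(p)\leq\chi(p)\leq\cc$; see \cite{HvM} for the first inequality. In their list of problems on $\beta\mathbb{N}$ \cite{HvM}, the updated edition of \cite{HvM90}, Hart and van Mill ask whether the middle inequality can be strict.

\begin{question}[Hart--van Mill]\label{q:main}
Is it consistent that $t(p)<\chi(p)$ for some $p\in\omega^*$?
\end{question}

The corresponding question for the $\pi$-character was settled long ago. Bell and Kunen \cite{BK} found a model in which every ultrafilter has $\pi$-character $\aleph_1<\cc$, and Brendle and Shelah \cite[Thm.~3]{BS} forced a selective ultrafilter with $\pi\chi(p)<\chi(p)$. A small $\pi$-base provides the required subset $\cB$ when $\cA$ is dense. To bound the tightness one has to handle every $\cA$, including the nowhere dense ones. We answer Question~\ref{q:main} positively, in a strong form.

\begin{theorem}\label{thm:main}
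Let $\kappa$ be a regular uncountable cardinal with $\kappa<\cc=\cc^{<\kappa}$. In some $\sigma$-centered forcing extension with the same value of $\cc$, there is a selective ultrafilter $p$ such that:
\begin{enumerate}
\item $\pi\chi(p)=t(p)=\kappa$ and $\chi(p)=\cc$.
\item Whenever $\cA\subseteq\omega^*$ and $p\in\overline{\cA}$, some $\kappa$-sequence of points of $\cA$ converges to $p$.
\end{enumerate}
\end{theorem}

For $\kappa=\omega_1$ the hypothesis is just the failure of CH, which is clearly necessary, and the gap between $t(p)=\aleph_1$ and $\chi(p)=\cc$ is as wide as it can be. The failure of CH does not by itself yield such a point, since Martin's Axiom implies that $t(p)=\chi(p)=\cc$ for all $p$ (Corollary~\ref{cor:MA}).

More generally, the three cardinals can be prescribed separately.

\begin{theorem}\label{thm:spectrum}
Assume GCH. Let $\kappa$ be regular and uncountable, and let $\theta\geq\kappa$ be a cardinal of uncountable cofinality. In some ccc extension, $\cc=\theta$ and for all cardinals $\tau,\lambda$ of uncountable cofinality with $\kappa\leq\tau\leq\lambda\leq\cc$ there is a selective ultrafilter $p$ such that
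\[
\pi\chi(p)=\kappa,\qquad t(p)=\tau,\qquad \chi(p)=\lambda .
\]
\end{theorem}

For a $P$-point, both $t(p)$ and $\chi(p)$ have uncountable cofinality. Hence for $\kappa=\omega_1$ this one model realizes every pair $(t(p),\chi(p))$ which ZFC allows for a $P$-point. Moreover $\pi\chi(p)\leq t(p)$ whenever $\pi\chi(p)$ is regular, so the theorem accounts for all triples which can occur at a $P$-point of regular $\pi$-character. These limitations are established in Section~\ref{sec:prelim}.

We obtain our ultrafilters by forcing them to have bases of a particular shape. The prototype is Kunen's construction \cite[Ch.~VIII, Exercise~A10]{Kunen} of an ultrafilter generated by a tower, in which one repeatedly diagonalizes an ultrafilter and then extends it. Ultrafilters with bases of prescribed non-linear order type were forced by Milovich \cite{Mil} and, for all well-founded $\sigma$-directed orders, by Benhamou, Cummings, Goldberg, Hayut and Poveda \cite{BCGHP}, who diagonalize filters which need not be maximal. We also diagonalize such filters. Our bound on the tightness, however, uses the Boolean relations among the basic sets and not only their order. The next theorem provides this control. Recall that a \emph{$P$-space} is a space in which countable intersections of open sets are open; all our spaces are non-empty, Hausdorff and zero-dimensional.

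\begin{theorem}\label{thm:realize}
Let $X$ be a $P$-space, let $\cO$ be a field of clopen sets which is a base for $X$, and suppose that $|\cO|\leq\cc$. Let $\kappa\leq\cc$ be regular and uncountable. In some $\sigma$-centered forcing extension with the same value of $\cc$, there are subsets $L_\xi$ $(\xi<\kappa)$ and $A_O$ $(O\in\cO)$ of $\omega$ such that:
\begin{enumerate}
\item[(a)] $\langle L_\xi\mid\xi<\kappa\rangle$ is a tower.
\item[(b)] The map $O\mapsto A_O$ induces a Boolean embedding of $\cO$ into $P(\omega)/\fin$.
\item[(c)] For every $x\in X$, the family $\{A_O\cap L_\xi\mid x\in O\in\cO,\ \xi<\kappa\}$ is a base for a selective ultrafilter $p_x$.
\end{enumerate}
In particular, $x\mapsto p_x$ embeds $X$ into $\omega^*$.
\end{theorem}

We start from van Douwen's theorem that $X$ embeds into $\omega^*$, and diagonalize the intersection of all the ultrafilters in the image. The difficulty is that these ultrafilters must then be extended simultaneously, so that they all contain the generic set and still depend continuously on $x$. The same difficulty returns at limit stages of countable cofinality. Both cases are handled in Section~\ref{sec:families} by an extension lemma for $\sigma$-centered forcing, and the iteration is carried out in Section~\ref{sec:iteration}.

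In Section~\ref{sec:applications} we deduce Theorems~\ref{thm:main} and~\ref{thm:spectrum} and give one more application. A point $p$ is a \emph{tie-point} if $\omega^*$ is the union of two closed sets which meet only at $p$ and in neither of which $p$ is isolated. The \emph{$\delta$-type} records how many clopen sets are needed to fill each of the two pieces densely (Definition~\ref{def:tie}). Dow and Shelah \cite[Question~1.1]{DS} asked whether both entries of the $\delta$-type can be smaller than the character of the point.

\begin{theorem}\label{thm:tie}
If CH fails, then in some $\sigma$-centered forcing extension there is a tie-point of $\omega^*$ of $\delta$-type $(\omega_1,\omega_1)$ and of character $\cc>\omega_1$.
\end{theorem}

\section{Preliminaries and limitations}\label{sec:prelim}

For $Y\subseteq\omega$ let $Y^*=\{q\in\omega^*\mid Y\in q\}$. Thus $p\in\overline{\cA}$ if and only if every member of $p$ belongs to some $q\in\cA$. A \emph{base} for $p$ is a subfamily of $p$ such that every member of $p$ almost contains a set from the subfamily. An ultrafilter is \emph{selective} if every $f:\omega\to\omega$ is constant or one-to-one on one of its members. Selective ultrafilters are $P$-points. A \emph{tower} is a $\subseteq^*$-decreasing sequence of infinite sets with no infinite pseudo-intersection. If $E$ is an ultrafilter on $\omega$ and $q_n\in\omega^*$ for $n<\omega$, we write
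\[
\Elim_n q_n=\{Y\subseteq\omega\mid \{n\mid Y\in q_n\}\in E\}\in\omega^* .
\]

We begin with the restrictions mentioned in the introduction. The first is a local form of \v{S}apirovski\u{\i}'s free sequence argument (see \cite[Ch.~3]{Juhasz}).

\begin{proposition}\label{prop:pichi}
For every $p\in\omega^*$, $\cf(\pi\chi(p))\leq t(p)$.
\end{proposition}
\begin{proof}
Let $\pi=\pi\chi(p)$ and let $\{R_\alpha\mid\alpha<\pi\}$ be a $\pi$-base. Recursively choose $C_\alpha\notin p$ having infinite intersection with every infinite member of the field of sets generated by $\{R_\beta\mid\beta\leq\alpha\}\cup\{C_\beta\mid\beta<\alpha\}$. This is possible because the field has size less than $\pi$, so its infinite members do not form a $\pi$-base. If $\alpha\leq\beta_1<\dots<\beta_n$, then $R_\alpha\cap C_{\beta_1}\cap\dots\cap C_{\beta_n}$ is infinite, by induction on $n$. Hence some $q_\alpha\in\omega^*$ contains $R_\alpha$ and all $C_\beta$ with $\beta\geq\alpha$. Now $p$ is in the closure of $\{q_\alpha\mid\alpha<\pi\}$, while every subset of size less than $\cf(\pi)$ is contained in some $C_\beta^*$.
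\end{proof}

A $\pi$-base of an ultrafilter is a reaping family, so $\mathfrak{r}\leq\pi\chi(p)$.

\begin{corollary}\label{cor:MA}
If $\mathfrak{r}=\cc$ and $\cc$ is regular, in particular under Martin's Axiom, then $t(p)=\chi(p)=\cc$ for every $p\in\omega^*$.
\end{corollary}

The character of an ultrafilter has uncountable cofinality \cite[Prop.~1.4]{BS}. For $P$-points the same is true of the tightness.

\begin{proposition}\label{prop:cof}
If $p$ is a $P$-point, then $\cf(t(p))>\omega$.
\end{proposition}
\begin{proof}
No countable subset of $\omega^*\setminus\{p\}$ accumulates at $p$, so $\tau=t(p)$ is uncountable. Suppose that $\tau$ is the supremum of an increasing sequence of infinite cardinals $\tau_n<\tau$. For each $n$ choose $\cA_n$ such that $p$ is in the closure of $\cA_n$ but not in the closure of any subset of size at most $\tau_n$. Fix a non-principal ultrafilter $E$ and put
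\[
\cA=\Big\{\Elim_n q_n \ \Big|\ \langle q_n\mid n<\omega\rangle\in\prod_{n}\cA_n\Big\}.
\]
Given $Y\in p$ we can pick $q_n\in\cA_n\cap Y^*$ for all $n$, so $p\in\overline{\cA}$. Consider any points $\Elim_n q^\alpha_n$ $(\alpha<\tau)$ of $\cA$. Choose $Y_n\in p$ with $Y_n\notin q_n^\alpha$ for all $\alpha<\tau_n$, and let $Y\in p$ be a pseudo-intersection of the sets $Y_n$. For each $\alpha<\tau$ we have $Y\notin q^\alpha_n$ for all large $n$, and so $Y\notin\Elim_n q_n^\alpha$. This contradicts $t(p)=\tau$.
\end{proof}

The following lower bound will be used in the applications.

\begin{lemma}\label{lem:tower}
Let $\kappa$ be regular and uncountable. If $p$ contains a tower $\langle L_\xi\mid\xi<\kappa\rangle$, then $\pi\chi(p)\geq\kappa$ and $t(p)\geq\kappa$.
\end{lemma}
\begin{proof}
If $R$ is infinite, then $R\setminus L_\xi$ is infinite for all large $\xi$. Hence fewer than $\kappa$ sets cannot form a $\pi$-base. For the same reason $\bigcup_{\xi<\kappa}(\omega\setminus L_\xi)^*$ is dense in $\omega^*$, and each of its subsets of size less than $\kappa$ is disjoint from some $L_\xi^*$.
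\end{proof}

\section{Continuous families of ultrafilters}\label{sec:families}

Fix a $P$-space $X$. In a forcing extension, $X$ denotes the same set of points with the topology generated by the open sets of the ground model.

\begin{lemma}\label{lem:Pspace}
$X$ remains a $P$-space in every ccc extension.
\end{lemma}
\begin{proof}
Given countably many neighborhoods of a point $x$ in the extension, shrink each to an open neighborhood of $x$ from the ground model. By the chain condition, these all belong to one countable ground model family of open neighborhoods of $x$. The intersection of that family is open.
\end{proof}

\begin{definition}
A \emph{continuous family} is a continuous map $u:X\to\omega^*$. Equivalently, $\{x\in X\mid Y\in u(x)\}$ is clopen for every $Y\subseteq\omega$. We write
\[
F_u=\bigcap_{x\in X}u(x).
\]
This is a proper filter containing the cofinite sets. A continuous family $u'$ in a forcing extension \emph{extends} $u$ if $u(x)\subseteq u'(x)$ for every $x\in X$.
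\end{definition}

The next lemma and its proof are due to van Douwen; see \cite{DvM} and \cite[\S3]{HvM}. We include the argument since we need this precise form of it.

\begin{lemma}[van Douwen]\label{lem:vD}
Let $\cO$ be a family of at most $\cc$ clopen subsets of $X$. There are a continuous family $u$ and sets $D_O\subseteq\omega$ $(O\in\cO)$ such that $D_O\in u(x)$ if and only if $x\in O$.
\end{lemma}
\begin{proof}
The compact group $K=2^{\cO}$ is separable. Let $d:\omega\to K$ have dense range and take each of its values infinitely often. Then $B\mapsto d^{-1}[B]$ embeds the clopen algebra of $K$ into $P(\omega)/\fin$. By Sikorski's extension theorem there is a homomorphism $\rho$ from $P(\omega)$ to the regular open algebra $\RO(K)$ which vanishes on finite sets and satisfies $\rho(d^{-1}[B])=B$ for clopen $B$. Let $\mathcal{W}$ be an ultrafilter on $\RO(K)$ containing the clopen neighborhoods of $0$. Define $e:X\to K$ by letting $e(x)(O)=1$ if and only if $x\in O$, and put
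\[
u(x)=\{Y\subseteq\omega\mid \rho(Y)+e(x)\in\mathcal{W}\}.
\]
Translations induce automorphisms of $\RO(K)$, so $u(x)\in\omega^*$. A regular open subset of $K$ depends on countably many coordinates, and the restriction of $e(x)$ to countably many coordinates is a locally constant function of $x$. Hence $u$ is continuous. Finally let $D_O=\{n\mid d(n)(O)=1\}$. The clopen set $\rho(D_O)+e(x)$ contains $0$ exactly when $x\in O$.
\end{proof}

Since $X$ is a $P$-space, continuous families are closed under pointwise limits along ultrafilters on $\omega$.

\begin{lemma}\label{lem:limit}
If $v_k$ $(k<\omega)$ are continuous families and $E$ is an ultrafilter on $\omega$, then $x\mapsto\Elim_k v_k(x)$ is a continuous family.
\end{lemma}
\begin{proof}
Fix $Y\subseteq\omega$. Every point has a neighborhood on which the set $\{k\mid Y\in v_k(x)\}$ does not depend on $x$.
\end{proof}

We come to the extension lemma. Let $\mathbb{B}$ be a complete Boolean algebra. We identify names for subsets of $\omega$ with elements $y$ of the ground model algebra $\mathbb{B}^\omega$, where $y(n)$ is the Boolean value of the statement that $n$ belongs to the set. For a generic $H\subseteq\mathbb{B}$ we write $y[H]=\{n\mid y(n)\in H\}$. Evaluating a name along countably many ground model ultrafilters on $\mathbb{B}$ is a familiar device for $\sigma$-centered forcing. Here the ultrafilter used to evaluate $y(n)$ is allowed to depend on $n$.

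\begin{lemma}\label{lem:extension}
Let $u$ be a continuous family, let $I$ be a countable set, and let $G_{i,n}$ $(i\in I,\ n<\omega)$ be ultrafilters on $\mathbb{B}$. Assume that for every non-zero $b\in\mathbb{B}$,
\begin{equation}\label{eq:N}
N(b):=\big\{i\in I\mid \{n\mid b\in G_{i,n}\}\in F_u\big\}\neq\emptyset. \tag{$*$}
\end{equation}
For $y\in\mathbb{B}^\omega$ and $i\in I$ put $y^i=\{n\mid y(n)\in G_{i,n}\}$. If $H\subseteq\mathbb{B}$ is $V$-generic, then in $V[H]$ there is a continuous family $u'$ such that:
\begin{enumerate}
\item $u'$ extends $u$.
\item If $y\in\mathbb{B}^\omega\cap V$ and $y^i\in F_u$ for every $i\in I$, then $y[H]\in F_{u'}$.
\end{enumerate}
\end{lemma}
\begin{proof}
We have $N(b\wedge c)=N(b)\cap N(c)$. So by \eqref{eq:N} there is, in $V[H]$, an ultrafilter $E$ on $I$ (possibly principal) containing $N(b)$ for every $b\in H$. For $x\in X$ and $y\in\mathbb{B}^\omega\cap V$ declare
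\[
y[H]\in u'(x)\iff\{i\in I\mid y^i\in u(x)\}\in E .
\]

Let us check that this does not depend on the name. Suppose that $y[H]=z[H]$. By genericity $b=\bigwedge_n(y(n)\leftrightarrow z(n))$ belongs to $H$. If $i\in N(b)$, then $y^i$ and $z^i$ agree on $\{n\mid b\in G_{i,n}\}$, and this set belongs to $F_u\subseteq u(x)$. Thus for all $i$ in the set $N(b)\in E$, we have $y^i\in u(x)$ if and only if $z^i\in u(x)$.

The maps $y\mapsto y^i$ and $y\mapsto y[H]$ are Boolean homomorphisms, and the latter is onto $P(\omega)^{V[H]}$. Therefore $u'(x)$ is an ultrafilter in $V[H]$. If $y$ is the canonical name of a set $Y\in V$, then $y^i=Y$ for all $i$. This proves (1), and it also shows that $u'(x)$ is non-principal. Item (2) is immediate from the definition.

For continuity, fix $y$ and $x$. The sequence $\langle y^i\mid i\in I\rangle$ lies in $V$, where $u$ is continuous and $X$ is a $P$-space. So $x$ has a neighborhood on which $\{i\mid y^i\in u(x')\}$ does not depend on $x'$. On this neighborhood the truth value of ``$y[H]\in u'(x')$'' is constant.
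\end{proof}

\begin{corollary}\label{cor:centered}
In a $\sigma$-centered forcing extension, every continuous family of the ground model extends to a continuous family.
\end{corollary}
\begin{proof}
Write the forcing as a union of centered sets $Q_i$ $(i<\omega)$. Let $G_i$ be an ultrafilter on its Boolean completion which includes $Q_i$, and set $G_{i,n}=G_i$. Every non-zero $b$ lies in some $G_i$, so \eqref{eq:N} holds.
\end{proof}

For the successor stages we need more, namely that the generic set enters all the ultrafilters. Recall \emph{Laver forcing relative to a filter}.

\begin{definition}
Let $F$ be a proper filter on $\omega$ containing the cofinite sets. A condition in $\mathbb{L}(F)$ is a tree $T$ of finite strictly increasing sequences of natural numbers, with a node $s$ (the \emph{stem}) comparable with every node of $T$, such that
\[
\suc_T(r):=\{n\mid r^\frown n\in T\}\in F\quad\text{whenever } s\subseteq r\in T .
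\]
The order is inclusion.
\end{definition}

Finitely many conditions with the same stem intersect in a condition, so $\mathbb{L}(F)$ is $\sigma$-centered. The union of the stems in a generic filter is an increasing function $\ell:\omega\to\omega$, whose range $L$ we call the \emph{generic set}. Shrinking the successor sets above the stem shows that:
\begin{enumerate}
\item[(L1)] $L\subseteq^*Y$ for every $Y\in F$.
\item[(L2)] For every $g:\omega\to\omega$ in the ground model, $g(\ell(j))<\ell(j+1)$ for all large $j$.
\end{enumerate}

\begin{corollary}\label{cor:laver}
Let $u$ be a continuous family. After forcing with $\mathbb{L}(F_u)$, there is a continuous family $u'$ extending $u$ such that the generic set belongs to $F_{u'}$.
\end{corollary}
\begin{proof}
Let $\mathbb{B}$ be the completion of $\mathbb{L}(F_u)$, and let $I$ be the set of finite strictly increasing sequences. For $s\in I$ choose an ultrafilter $G_s$ on $\mathbb{B}$ containing all conditions with stem $s$. Put $G_{s,n}=G_{s^\frown n}$ if $s^\frown n\in I$, and $G_{s,n}=G_s$ otherwise.

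Given $b>0$, take a condition $T\leq b$ and let $s$ be its stem. For each $n\in\suc_T(s)$, the nodes of $T$ comparable with $s^\frown n$ form a condition below $b$ with stem $s^\frown n$, so $b\in G_{s,n}$. As $\suc_T(s)\in F_u$, we get $s\in N(b)$. This verifies \eqref{eq:N}.

Let $y$ be the name of the generic set. A condition with stem $s^\frown n$ is below $y(n)$. Therefore $y^s$ is cofinite for every $s\in I$, and Lemma~\ref{lem:extension}(2) applies.
\end{proof}

\section{Laver iteration}\label{sec:iteration}

In this section we prove Theorem~\ref{thm:realize}. Fix $X$, $\cO$ and $\kappa$ as in its statement. We use the following standard fact (see, for example, \cite{Tall}).

\begin{fact}\label{fact:centered}
A finite support iteration of $\sigma$-centered forcings of length less than $\cc^+$ is $\sigma$-centered.
\end{fact}

We define a finite support iteration $\langle\mathbb{P}_\xi,\dot{\mathbb{Q}}_\xi\mid\xi<\kappa\rangle$ with limit $\mathbb{P}_\kappa$, and write $V_\xi$ for the extension by $\mathbb{P}_\xi$. Along with it we define names for continuous families $u_\xi\in V_\xi$ $(\xi\leq\kappa)$ such that $u_\xi$ extends $u_\eta$ whenever $\eta<\xi$. We describe each step in the relevant extension; names are then chosen by the maximum principle. By Lemma~\ref{lem:Pspace}, $X$ is a $P$-space with base $\cO$ in every $V_\xi$.

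\begin{itemize}
\item \emph{The first stage.} Let $u_0$ and $\langle D_O\mid O\in\cO\rangle$ be given by Lemma~\ref{lem:vD}.

\item \emph{Successor stages.} In $V_\xi$ let $\mathbb{Q}_\xi=\mathbb{L}(F_{u_\xi})$, and call its generic set $L_\xi$. By Corollary~\ref{cor:laver}, choose $u_{\xi+1}$ extending $u_\xi$ with $L_\xi\in F_{u_{\xi+1}}$.

\item \emph{Limits $\gamma$ of countable cofinality.} Let $\langle\xi_k\mid k<\omega\rangle$ be increasing and cofinal in $\gamma$. By Fact~\ref{fact:centered}, applied in $V_{\xi_k}$ to the part of the iteration between $\xi_k$ and $\gamma$, the model $V_\gamma$ is a $\sigma$-centered extension of $V_{\xi_k}$. So by Corollary~\ref{cor:centered} we may choose in $V_\gamma$, for each $k$, a continuous family $v_k$ extending $u_{\xi_k}$. Take a non-principal ultrafilter $E$ in $V_\gamma$ and set $u_\gamma(x)=\Elim_k v_k(x)$. This is continuous by Lemma~\ref{lem:limit}. If $\xi<\gamma$, then $u_\xi(x)\subseteq v_k(x)$ for all large $k$, so $u_\gamma$ extends $u_\xi$.

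\item \emph{Limits $\gamma$ of uncountable cofinality.} Set $u_\gamma(x)=\bigcup_{\xi<\gamma}u_\xi(x)$. Every $Y\subseteq\omega$ in $V_\gamma$ lies in $V_\xi$ for some $\xi<\gamma$. Hence $u_\gamma(x)$ is an ultrafilter, and $\{x\mid Y\in u_\gamma(x)\}=\{x\mid Y\in u_\xi(x)\}$ is clopen.
\end{itemize}

By Fact~\ref{fact:centered}, $\mathbb{P}_\kappa$ is $\sigma$-centered. It is a ccc iteration of length at most $\cc$ whose iterands have size at most continuum, so the usual count of names shows that it preserves the value of $\cc$.

Work in $V_\kappa$ and write $U_x=u_\kappa(x)$. By construction, $L_\xi\in U_x$ for all $\xi$ and $x$, and $D_O\in U_x$ if and only if $x\in O$.

\begin{claim}\label{cl:tower}
$\langle L_\xi\mid\xi<\kappa\rangle$ is a tower.
\end{claim}
\begin{proof}
If $\eta<\xi$ then $L_\eta\in F_{u_\xi}$, so $L_\xi\subseteq^*L_\eta$ by (L1). Let $R$ be infinite and take $\xi<\kappa$ with $R\in V_\xi$. Apply (L2) to $g(n)=\min(R\setminus(n+1))$. It shows that, with finitely many exceptions, there is an element of $R$ strictly between any two consecutive elements of $L_\xi$. Hence $R\not\subseteq^*L_\xi$.
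\end{proof}

\begin{claim}\label{cl:boolean}
The map $O\mapsto D_O\cap L_0$ induces a Boolean embedding of $\cO$ into $P(L_0)/\fin$.
\end{claim}
\begin{proof}
For $O,O'\in\cO$, the ground model sets
\[
(D_O\cap D_{O'})\mathbin{\triangle}D_{O\cap O'}\qquad\text{and}\qquad(\omega\setminus D_O)\mathbin{\triangle}D_{X\setminus O}
\]
belong to no $u_0(x)$. Their complements are therefore in $F_{u_0}$, and by (L1) both sets have finite intersection with $L_0$. Thus we have a homomorphism. It is injective, since $D_O\cap L_0\in U_x$ whenever $x\in O$.
\end{proof}

\begin{claim}\label{cl:base}
Let $x\in X$ and $\xi<\kappa$, and let $\langle Y_k\mid k<\omega\rangle\in V_\xi$ be a sequence of members of $U_x$. There is $O\in\cO$ such that $x\in O$ and $D_O\cap L_\xi\subseteq^*Y_k$ for all $k$.
\end{claim}
\begin{proof}
Each $Y_k$ belongs to $u_\xi(x)$. In $V_\xi$ the family $u_\xi$ is continuous and $X$ is a $P$-space, so there is $O\in\cO$ containing $x$ such that $Y_k\in u_\xi(x')$ for all $k$ and all $x'\in O$. For $x'\notin O$ we have $\omega\setminus D_O\in u_\xi(x')$. Hence $Y_k\cup(\omega\setminus D_O)\in F_{u_\xi}$ for every $k$, and the claim follows from (L1).
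\end{proof}

In particular, the sets $D_O\cap L_\xi$ with $x\in O\in\cO$ and $\xi<\kappa$ form a base for $U_x$.

\begin{claim}\label{cl:selective}
Every $U_x$ is selective.
\end{claim}
\begin{proof}
Suppose that $f:\omega\to\omega$ is constant on no member of $U_x$, and take $\xi<\kappa$ with $f\in V_\xi$. Apply Claim~\ref{cl:base} to the sets $Y_k=\{n\mid f(n)\neq k\}$. We obtain a set $Z=D_O\cap L_\xi\in U_x$ on which $f$ is finite-to-one. In $V_{\xi+1}$ define
\[
g(n)=\max\big(\{0\}\cup\{m\in Z\mid f(m)=f(n)\}\big).
\]
By (L2) at stage $\xi+1$, if $n<m$ are sufficiently large elements of $Z\cap L_{\xi+1}$, then $g(n)<m$, and so $f(n)\neq f(m)$. Thus $f$ is one-to-one on a cofinite subset of $Z\cap L_{\xi+1}\in U_x$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:realize}]
All the ultrafilters $U_x$ contain $L_0$. Restrict everything to $L_0$, and identify $L_0$ with $\omega$ by a bijection. Let $A_O$ and $p_x$ be the images of $D_O\cap L_0$ and $U_x\cap P(L_0)$, and keep the name $L_\xi$ for the image of $L_\xi\cap L_0$. Items (a), (b) and (c) follow from Claims~\ref{cl:tower}--\ref{cl:selective}.

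By (b) and (c), $A_O\in p_x$ if and only if $x\in O$. Also, if $Y\in p_x$, then $Y$ almost contains some $A_O\cap L_\xi$ with $x\in O$, so $Y\in p_{x'}$ for all $x'\in O$. Hence $x\mapsto p_x$ is an embedding.
\end{proof}

\section{Applications to tightness and tie-points}\label{sec:applications}

The upper bounds on tightness all come from the following combinatorial lemma. This is where item (b) of Theorem~\ref{thm:realize} is essential.

\begin{lemma}\label{lem:disjoint}
Let $\mu$ be regular and uncountable, and let $\cS$ be a cofinal subset of $([\lambda]^{<\mu},\subseteq)$ which is closed under differences. Let $A_S$ $(S\in\cS)$ be subsets of $\omega$ such that $A_S\setminus A_{S'}=^*A_{S\setminus S'}$ for all $S,S'\in\cS$, and let $p\in\omega^*$ contain none of them. Suppose that $\cA_\xi\subseteq\omega^*$ and $p\in\overline{\cA_\xi}$ for all $\xi<\mu$. Then there are $q_\xi\in\cA_\xi$ $(\xi<\mu)$ such that for every $S\in\cS$,
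\[
|\{\xi<\mu\mid A_S\in q_\xi\}|<\mu .
\]
\end{lemma}
\begin{proof}
Note that if $S\cap S'=\emptyset$, then $A_S\setminus A_{S'}=^*A_S$, so $A_S\cap A_{S'}$ is finite. We choose the points $q_\xi$ recursively, together with pairwise disjoint sets $S_\xi\in\cS$. At step $\xi$ take $S'\in\cS$ which includes $\bigcup_{\eta<\xi}S_\eta$. As $A_{S'}\notin p$, there is $q_\xi\in\cA_\xi$ with $A_{S'}\notin q_\xi$. If $A_S\in q_\xi$ for some $S\in\cS$, fix such an $S$ and let $S_\xi=S\setminus S'$; then $A_{S_\xi}\in q_\xi$. Otherwise let $S_\xi=\emptyset$.

Now let $S\in\cS$ be arbitrary. If $A_S\in q_\xi$, then the first case occurred at step $\xi$. So $A_S\cap A_{S_\xi}\in q_\xi$, and hence $S\cap S_\xi\neq\emptyset$. Since the sets $S_\xi$ are pairwise disjoint, this happens for at most $|S|<\mu$ values of $\xi$.
\end{proof}

\subsection{Tightness below character}\label{sec:mainproof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
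In the ground model let $\lambda=\cc$ and $\cS=[\lambda]^{<\kappa}$. Let $X=\lambda\cup\{\infty\}$, and let $\cO$ consist of the members of $\cS$ and their complements in $X$. Then $\cO$ is a field of sets of size $\cc$, and it is a base for a $P$-space topology on $X$. Pass to the extension given by Theorem~\ref{thm:realize} and let $p=p_\infty$. This is a selective ultrafilter with base
\begin{equation}\label{eq:base}
\{L_\xi\setminus A_S\mid \xi<\kappa,\ S\in\cS\}. \tag{$\dagger$}
\end{equation}
By the chain condition, $\cS$ is still cofinal in $[\lambda]^{<\kappa}$.

To prove (2), let $p\in\overline{\cA}$. Apply Lemma~\ref{lem:disjoint} with $\mu=\kappa$ and $\cA_\xi=\cA\cap L_\xi^*$ to obtain $\langle q_\xi\mid\xi<\kappa\rangle$. Fix $\eta<\kappa$ and $S\in\cS$. We have $L_\eta\in q_\xi$ for all $\xi\geq\eta$, and $A_S\notin q_\xi$ for all large $\xi$. Thus every set in \eqref{eq:base} belongs to $q_\xi$ for all large $\xi$, which means that the sequence converges to $p$. In particular $t(p)\leq\kappa$.

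For $\alpha,\xi<\kappa$ the set $A_{\{\alpha\}}\cap L_\xi$ belongs to $p_\alpha$, so it is infinite. It is almost contained in $L_\xi\setminus A_S$ whenever $\alpha\notin S$. These sets therefore form a $\pi$-base of size at most $\kappa$. By Lemma~\ref{lem:tower}, $\pi\chi(p)=t(p)=\kappa$.

Suppose finally that $\chi(p)<\lambda$. Then some subfamily $\{L_{\xi_i}\setminus A_{S_i}\mid i<\nu\}$ of \eqref{eq:base} with $\nu<\lambda$ is a base. As $\nu\cdot\kappa<\lambda$, there is $\alpha\in\lambda\setminus\bigcup_{i<\nu}S_i$. The ultrafilter $p_\alpha$ contains every member of this base, so $p_\alpha=p$. But $A_{\{\alpha\}}\in p_\alpha\setminus p$, a contradiction. Hence $\chi(p)=\lambda=\cc$.
\end{proof}

Together with Corollary~\ref{cor:MA}, this gives the following.

\begin{corollary}
The existence of $p\in\omega^*$ with $t(p)<\chi(p)$ is independent of $\mathrm{ZFC}+\neg\mathrm{CH}$.
\end{corollary}

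\subsection{Prescribing the three cardinals}

To raise the tightness to a given $\tau$, we add to the space a convergent $\mu$-sequence for each regular uncountable $\mu\leq\tau$.

\begin{proof}[Proof of Theorem~\ref{thm:spectrum}]
We first work in the model of GCH. For each pair $\tau,\lambda$ of cardinals of uncountable cofinality with $\kappa\leq\tau\leq\lambda\leq\theta$ we define a space $X_{\tau,\lambda}$. Let $R$ be the set of regular uncountable cardinals $\mu\leq\tau$, so that $\sup R=\tau$, and let
\[
T=\{(\mu,\beta)\mid \beta<\mu\in R\}.
\]
Let $\Gamma$ be the set of countable partial functions $g$ on $R$ with $g(\mu)<\mu$ for all $\mu\in\dom(g)$. For $g\in\Gamma$ put $T_g=\{(\mu,\beta)\mid\mu\in\dom(g),\ \beta<g(\mu)\}$. Let $\cS=[\lambda]^{\leq\omega}$. By GCH, $|\Gamma|\leq\tau$ and $|\cS|=\lambda$.

The underlying set of $X_{\tau,\lambda}$ is the disjoint union of $T$, $\lambda$ and $\{\infty\}$. All points other than $\infty$ are isolated, and the basic neighborhoods of $\infty$ are the sets
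\[
X_{\tau,\lambda}\setminus(T_g\cup S)\qquad(g\in\Gamma,\ S\in\cS).
\]
A countable union of sets $T_g$ is again of this form, so $X_{\tau,\lambda}$ is a $P$-space. Let $X$ be the topological sum of all the spaces $X_{\tau,\lambda}$. Let $\cO$ be the field of subsets of $X$ generated by the summands, the singletons of the isolated points, and the sets $T_g$ and $S$ of every summand. It is a base of clopen sets of size at most $\theta$.

Add $\theta$ Cohen reals. Now $\cc=\theta$, and $X$ is a $P$-space by Lemma~\ref{lem:Pspace}. Then force as in Theorem~\ref{thm:realize}. The two-step extension is ccc and satisfies $\cc=\theta$.

Fix a pair $\tau,\lambda$, with $\Gamma$ and $\cS$ as computed in the original model. Let $p$ be the selective ultrafilter attached to the point $\infty$ of $X_{\tau,\lambda}$. Put
\[
\cH=\{(L_\xi\cap A_{X_{\tau,\lambda}})\setminus A_{T_g}\mid\xi<\kappa,\ g\in\Gamma\}.
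\]
Then $|\cH|\leq\tau$, and $\{H\setminus A_S\mid H\in\cH,\ S\in\cS\}$ is a base for $p$.

\emph{The character.} This base has size at most $\lambda$. Fewer than $\lambda$ members of $\cS$ cannot cover $\lambda$, so any fewer than $\lambda$ of the basic sets all belong to $p_\alpha$ for some point $\alpha\in\lambda$ of this summand. Since $p_\alpha\neq p$, we get $\chi(p)=\lambda$.

\emph{The $\pi$-character.} Every neighborhood of $\infty$ contains a point $\alpha<\omega_1$. So the sets $A_{\{\alpha\}}\cap L_\xi$ with $\alpha<\omega_1$ and $\xi<\kappa$ form a $\pi$-base. By Lemma~\ref{lem:tower}, $\pi\chi(p)=\kappa$.

\emph{The tightness.} Let $\mu\in R$. Every basic set belongs to $p_{(\mu,\beta)}$ for all large $\beta<\mu$, so $p$ is in the closure of $\{p_{(\mu,\beta)}\mid\beta<\mu\}$. Any fewer than $\mu$ of these ultrafilters contain a common set $A_{T_g}$, which is not in $p$. Thus $t(p)\geq\mu$, and so $t(p)\geq\sup R=\tau$.

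Conversely, let $p\in\overline{\cA}$. By the chain condition, $\cS$ is cofinal in $[\lambda]^{\leq\omega}$. For each $H\in\cH$ apply Lemma~\ref{lem:disjoint} with $\omega_1$ in the role of $\mu$ and with $\cA_\xi=\cA\cap H^*$ for all $\xi<\omega_1$. We obtain $\cB_H\subseteq\cA$ of size at most $\aleph_1$ such that for every $S\in\cS$, the set $H\setminus A_S$ belongs to a member of $\cB_H$. Then $\cB=\bigcup_{H\in\cH}\cB_H$ has size at most $\tau$ and $p\in\overline{\cB}$. Hence $t(p)=\tau$.
\end{proof}

Taking $\kappa=\omega_1$, and using Proposition~\ref{prop:cof} and \cite[Prop.~1.4]{BS}, we obtain an exact description.

\begin{corollary}
It is consistent, with the continuum arbitrarily large, that the following are equivalent for all infinite cardinals $\tau,\lambda$:
\begin{enumerate}
\item There is a $P$-point $p$ with $t(p)=\tau$ and $\chi(p)=\lambda$.
\item There is a selective ultrafilter $p$ with $t(p)=\tau$ and $\chi(p)=\lambda$.
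\item $\tau\leq\lambda\leq\cc$, and both $\tau$ and $\lambda$ have uncountable cofinality.
\end{enumerate}
\end{corollary}

\subsection{A tie-point}

For $\cJ\subseteq P(\omega)$, let $\cJ^\perp$ be the family of subsets of $\omega$ having finite intersection with every member of $\cJ$. The following notions are from \cite{DS}.

\begin{definition}\label{def:tie}
For an ideal $\cI$ on $\omega$, $\delta(\cI)$ is the least size of a family $\cJ\subseteq\cI$ with $\cJ^\perp=\cI^\perp$. Suppose that $\omega^*=K_0\cup K_1$, where $K_0,K_1$ are closed, $K_0\cap K_1=\{p\}$, and $p$ is isolated in neither set. Let $\cI_{K_i}=\{Y\subseteq\omega\mid Y^*\subseteq K_i\}$. We then say that $p$ is a \emph{tie-point of $\delta$-type} $(\delta(\cI_{K_0}),\delta(\cI_{K_1}))$.
\end{definition}

\begin{proof}[Proof of Theorem~\ref{thm:tie}]
We use the model and the notation of \S\ref{sec:mainproof} with $\kappa=\omega_1$. The ultrafilter $p$ has character $\lambda=\cc>\omega_1$, and we show that it is a tie-point of $\delta$-type $(\omega_1,\omega_1)$.

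An ordinal $\xi<\omega_1$ is a countable subset of $\lambda$, so the set $A_\xi$ is defined. Put $M_\xi=A_\xi\cup(\omega\setminus L_\xi)$. The sequences $\langle A_\xi\mid\xi<\omega_1\rangle$ and $\langle M_\xi\mid\xi<\omega_1\rangle$ are $\subseteq^*$-increasing. We construct partitions $M_\xi=C^0_\xi\cup C^1_\xi$ such that:
\begin{enumerate}
\item[(i)] $A_\xi\cap L_\xi\subseteq C^0_\xi\subseteq A_\xi$. In particular $C^1_\xi\cap L_\xi=\emptyset$.
\item[(ii)] $C^i_\eta\subseteq^*C^i_\xi$ whenever $\eta<\xi$ and $i<2$.
\end{enumerate}
At step $\xi$, (ii) implies that $C^0_\eta\cap C^1_{\eta'}$ is finite for all $\eta,\eta'<\xi$. Since there are no countable gaps in $P(\omega)/\fin$, some $Z\subseteq\omega$ almost contains every $C^0_\eta$ and is almost disjoint from every $C^1_\eta$, for $\eta<\xi$. Let
\[
C^0_\xi=A_\xi\cap(Z\cup L_\xi),\qquad C^1_\xi=M_\xi\setminus C^0_\xi .
\]
Then (i) holds. For $\eta<\xi$ we have $C^0_\eta\subseteq^*A_\xi\cap Z\subseteq C^0_\xi$. Also $C^1_\eta$ is almost contained in $M_\xi$ and almost disjoint from both $Z$ and $L_\xi$, so $C^1_\eta\subseteq^*C^1_\xi$. This gives (ii).

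Define open sets
\[
W_0=\bigcup_{\xi<\omega_1}(C^0_\xi)^*,\qquad
W_1=\bigcup_{\xi<\omega_1}(C^1_\xi)^*\ \cup\ \bigcup\{A_S^*\mid S\in\cS,\ S\cap\omega_1=\emptyset\}.
\]
They are disjoint by (i) and (ii), and neither contains $p$. Every $q\neq p$ contains the complement of a set in \eqref{eq:base}. Hence it contains some $M_\xi$, or some $A_S$ with $S\cap\omega_1=\emptyset$. So $W_0\cup W_1=\omega^*\setminus\{p\}$, and the sets $K_i=W_i\cup\{p\}$ are closed.

If $\alpha<\omega_1$, then $A_{\alpha+1}\cap L_{\alpha+1}\in p_\alpha$, so $p_\alpha\in W_0$ by (i). If $\omega_1\leq\alpha<\lambda$, then $A_{\{\alpha\}}\in p_\alpha$, so $p_\alpha\in W_1$. Each member of $p$ belongs to $p_\alpha$ for all but countably many $\alpha$. Thus $p\in\overline{W_0}\cap\overline{W_1}$, and $p$ is a tie-point.

Fix $i<2$. As $p\in\overline{W_{1-i}}$, we have $\cI_{K_i}=\{Y\mid Y^*\subseteq W_i\}$. Let $Y$ be an infinite member of this ideal. For some $\xi$ the set $Y\setminus L_\xi$ is infinite. It is contained in $M_\xi$ and almost disjoint from $C^{1-i}_\xi$, so $Y\cap C^i_\xi$ is infinite. It follows that $\{C^i_\xi\mid\xi<\omega_1\}^\perp=\cI_{K_i}^\perp$, and so $\delta(\cI_{K_i})\leq\omega_1$.

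On the other hand, let $\cJ\subseteq\cI_{K_i}$ be countable. No member of $\cJ$ is in the $P$-point $p$, so some $Y\in p$ lies in $\cJ^\perp$. Since $Y^*$ meets $W_i$, we have $Y\notin\cI_{K_i}^\perp$. Therefore $\delta(\cI_{K_i})=\omega_1$.
\end{proof}

\section{Problems}

The proof of Proposition~\ref{prop:cof} uses that $p$ is a $P$-point. A negative answer to the next question would show that Theorem~\ref{thm:spectrum} describes the possible pairs $(t(p),\chi(p))$ for all ultrafilters.

\begin{question}
Can $t(p)$ have countable cofinality for some $p\in\omega^*$?
\end{question}

By Proposition~\ref{prop:pichi}, an example for the following question must have singular $\pi$-character.

\begin{question}
Is it consistent that $t(p)<\pi\chi(p)$ for some $p\in\omega^*$?
\end{question}

In our models, the points of small tightness are limits of points of small character.

\begin{question}
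Is it consistent that $t(p)<\mathfrak{u}$ for some $p\in\omega^*$?
\end{question}

\end{document}
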